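# Chain Sobolev spaces with Banach targets: sharp constants and the failure of norm density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caputo and Cavallucci proved that the real-valued Sobolev spaces defined by chains, by Lipschitz relaxation and, on complete spaces, by curves are isometric. We extend this theorem to maps into a Banach space $V$, with sharp constants. The best constant between chains and curves is the local extension constant of $V$. If $V$ has the metric approximation property, the best constant between chains and Lipschitz relaxation is its expansion constant. Each of the two isometries holds on all such spaces exactly when $V^*$ is an $L^1$-space. We also show that scalar Lipschitz functions need not be dense in Sobolev norm on a compact space, which answers a question of Eriksson-Bique.

## 1. Introduction

### 1.1. Setting

As in [CC], a *metric measure space* is a separable metric space $(X,d)$, not necessarily complete, with a nonzero Radon measure $m$ that is finite on bounded sets. We also regard $m$ as a measure on the completion $\bar X$. Throughout, $1\le p<\infty$ and $V\neq\{0\}$ is a real Banach space. We write
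$$\operatorname{lip}v(x)=\limsup_{y\to x}\frac{\|v(y)-v(x)\|}{d(x,y)},$$
with value $0$ at isolated points. An *$\varepsilon$-chain* is a sequence $c=(q_0,\dots,q_N)$ with $d(q_i,q_{i+1})\le\varepsilon$, and
$$\int_c g=\sum_{i<N}\frac{g(q_i)+g(q_{i+1})}2\,d(q_i,q_{i+1}).$$

Consider pairs $(v,g)$ of everywhere defined $p$-integrable maps, with $v$ strongly measurable into $V$ and $g$ Borel into $[0,\infty]$. We use five types of pairs.

* **cur:** $v,g$ are defined on $\bar X$ and $g$ is an upper gradient of $v$. That is, $\|v(\gamma_1)-v(\gamma_0)\|\le\int_\gamma g$ for every rectifiable $\gamma:[0,1]\to\bar X$.
* **w:** a cur-pair in which $v$ is Lipschitz.
* **ch:** for some $\varepsilon>0$,
$$\|v(x)-v(y)\|\le\frac{g(x)+g(y)}2\,d(x,y)\qquad\text{if }x,y\in X,\ 0<d(x,y)\le\varepsilon.\tag{1}$$
Equivalently, the upper gradient inequality holds along all $\varepsilon$-chains in $X$.
* **AGS:** $v$ is Lipschitz and $g=\operatorname{lip}v$.
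* **Lip:** a ch-pair in which $v$ and $g$ are Lipschitz with bounded support.

For each type $\bullet$ and each $u\in L^p(X;V)$, put
$$\mathcal E_\bullet(u)=\inf\Big\{\liminf_n\|g_n\|_p:\ (v_n,g_n)\text{ of type }\bullet,\ v_n\to u\text{ in }L^p\Big\}.$$
This functional is lower semicontinuous on $L^p$. The space $H^{1,p}_\bullet(X;V)=\{\mathcal E_\bullet<\infty\}$ has norm $(\|u\|_p^p+\mathcal E_\bullet(u)^p)^{1/p}$.

### 1.2. Previous results

For $V=\mathbb R$, the equality $\mathcal E_{\rm cur}=\mathcal E_{\rm AGS}$ is due to Ambrosio–Gigli–Savaré [AGS] for $p>1$ and to Ambrosio–Di Marino [AD] for $p=1$. Other proofs and refinements are in [EB], [LP] and [APS]. The main results of Caputo–Cavallucci [CC, Theorems 1.1 and 1.2] say that
$$\mathcal E_{\rm cur}=\mathcal E_{\rm ch}=\mathcal E_{\rm AGS}\qquad\text{when }V=\mathbb R.\tag{2}$$

On complete spaces, scalar Lipschitz functions are dense in Sobolev *norm* under finite-dimensionality assumptions [ACD, ES]. Eriksson-Bique [EB, §1.2] asked whether this holds on every complete space.

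Banach-valued Lipschitz maps are norm dense on doubling spaces with a Poincaré inequality [HKST]. On general spaces, the best result I know is due to García-Bravo, Ikonen and Zhu [GIZ, Theorem 1.8]. They show that $V$-valued Lipschitz maps are dense in energy if $V$ has the metric approximation property and scalar Lipschitz functions are dense in norm. Their energy is measured by upper gradients, as in $\mathcal E_{\rm w}$. They expected scalar density in energy to suffice.

### 1.3. New results

We need two constants of the target.

* $\lambda(V)\in[1,\infty]$ is the infimum of all $\lambda$ with the following property. For all finite-dimensional normed spaces $F_0\subset F$, each linear $T:F_0\to V$ has a linear extension $F\to V$ of norm at most $\lambda\|T\|$. For finite-dimensional $V$ this is the absolute projection constant.
* $\kappa(V)$ is the infimum of all $\kappa$ such that $\bigcap_i\bar B(a_i,\kappa r_i)\ne\emptyset$ for every finite family of pairwise intersecting closed balls $\bar B(a_i,r_i)$ with $r_i>0$. This is the finite version of Grünbaum's expansion constant [G2]. We have $1\le\kappa(V)\le2$; for the upper bound, use the centre of a smallest ball.

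**Theorem 1.**

(a) On every metric measure space,
$$\mathcal E_{\rm cur}\le\mathcal E_{\rm ch}\le\mathcal E_{\rm AGS}\le\mathcal E_{\rm Lip},\qquad \mathcal E_{\rm cur}\le\mathcal E_{\rm w}\le\mathcal E_{\rm AGS}.\tag{3}$$
If $\lambda(V)<\infty$, then also
$$\mathcal E_{\rm Lip}\le\lambda(V)\,\mathcal E_{\rm cur}.\tag{4}$$

(b) The constant is optimal for every $V$ and $p$, even for the smaller energies. Let $\mu<\lambda(V)$ and $\bullet\in\{{\rm ch},{\rm w}\}$. There are a compact space with a probability measure of full support, and a continuous map $u$ with upper gradient $1$, such that $\mathcal E_\bullet(u)\ge\mu$.

(c) If $\lambda(V)=\infty$, then (b) also holds with $\mu=\infty$.

Recall that $V$ has the *approximation property* if its identity is a limit of finite-rank operators, uniformly on compact sets. The property is *$\beta$-bounded* if these operators can be taken of norm at most $\beta$, and *metric* if $\beta=1$.

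**Theorem 2.**

(a) If $V$ has the $\beta$-bounded approximation property, then on every metric measure space
$$\mathcal E_{\rm ch}\le\mathcal E_{\rm AGS}\le\beta\,\kappa(V)\,\mathcal E_{\rm ch}.$$

(b) For every $V$ and $\mu<\kappa(V)$, there is a map $u$ on a compact space with $\mathcal E_{\rm ch}(u)\le1$ and $\mathcal E_{\rm AGS}(u)\ge\mu$. Thus (a) is sharp when $\beta=1$.

(c) If $V$ is separable and fails the approximation property, there is a map $u$ on a compact space with $\mathcal E_{\rm ch}(u)\le1$ and $\mathcal E_{\rm AGS}(u)=\infty$.

**Corollary 3.** For each fixed $p$, the following are equivalent.

1. $V^*$ is isometric to an $L^1$-space.
2. All five energies coincide on every metric measure space.
3. $\mathcal E_{\rm ch}=\mathcal E_{\rm cur}$ on every compact space.
4. $\mathcal E_{\rm ch}=\mathcal E_{\rm AGS}$ on every compact space.
5. $\mathcal E_{\rm w}=\mathcal E_{\rm cur}$ on every compact space.

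The case $V=\mathbb R$ gives (2), which our proofs do not use. The same isometries hold for $\ell^\infty_n$, $c_0$, $C(K)$ and $\ell^\infty(I)$. They therefore apply to maps into any metric space, after a Kuratowski embedding of the target.

For the Euclidean plane, $\lambda=4/\pi$ [G1]. So the expectation in [GIZ] fails already for complex-valued functions. For an infinite-dimensional Hilbert space, $\lambda=\infty$ and $\kappa=\sqrt2$. In that case $H^{1,p}_{\rm ch}=H^{1,p}_{\rm AGS}$ always holds, with sharp constant $\sqrt2$, but $H^{1,p}_{\rm cur}$ can be strictly larger.

Our last result is scalar. Write $\mathcal E$ for the common value of the five energies when $V=\mathbb R$.

**Theorem 4.** Give $X=\prod_{i\ge1}[0,2^{-i}]$ the product of the normalized Lebesgue measures and the metric
$$d(x,y)=\sum_i\min\{|x_i-y_i|,4^{-i}\}.$$
Then $X$ is compact, and $u(x)=\sum_ix_i$ is continuous with upper gradient $1$. For every $p\in[1,\infty)$,
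$$\mathcal E(u-v)\ge1=\mathcal E(u)$$
whenever $v$ is Lipschitz or, more generally, belongs to a ch-pair. In particular, Lipschitz functions are not norm dense in $H^{1,p}_{\rm ch}(X)$ or in the Newtonian space $N^{1,p}(X)$.

## 2. The inequalities (3) and localization

The first lemma uses averaged Riemann sums, as in [CC].

**Lemma 5.** Every ch-pair $(v,g)$ agrees almost everywhere with a cur-pair.

*Proof.* Let $X_0\subset X$ be $\sigma$-compact and of full measure. Put $\tilde g=g$ on $X_0$ and $\tilde g=\infty$ on $\bar X\setminus X_0$. Let $D=\{\tilde g<\infty\}$.

Let $\gamma:[0,\ell]\to\bar X$ be parametrized by arc length, with endpoints in $D$ and with $G=\tilde g\circ\gamma$ integrable. Take $s=\ell/n\le\varepsilon$. For almost every $\tau\in(0,s)$, the points of $\gamma$ at times $0,\tau,\tau+s,\dots,\tau+(n-1)s,\ell$ lie in $D$. By (1),
$$\|v(\gamma_\ell)-v(\gamma_0)\|\le s\big(G(0)+G(\ell)\big)+s\sum_{j=0}^{n-1}G(\tau+js).$$
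Averaging in $\tau$ and letting $n\to\infty$ gives $\|v(\gamma_\ell)-v(\gamma_0)\|\le\int_\gamma\tilde g$.

Thus $v|_D$ is $1$-Lipschitz for the extended pseudometric $\rho(x,y)=\inf_\gamma\int_\gamma\tilde g$, where $\gamma$ joins $x$ to $y$. Extend $v|_D$ by continuity to the $\rho$-closure of $D$, and by $0$ elsewhere. A nonconstant curve with $\int_\gamma\tilde g<\infty$ lies in $D$ at almost every arc-length time, so it lies entirely in that closure. Hence $\tilde g$ is an upper gradient of the extension. ∎

Fix $x_0\in X$ and let $B_R=\bar B(x_0,R)$.

**Lemma 6.** For $\bullet\in\{{\rm AGS},{\rm Lip}\}$ we have $\mathcal E_\bullet(u)\le\sup_R\mathcal E_\bullet(u|_{B_R})$, where the energies on the right are computed in the spaces $B_R$. Moreover, $\mathcal E_{\rm AGS}$ can be computed using maps with bounded support.

*Proof.* Put $\chi_R=\min\{1,(R+1-d(\cdot,x_0))_+\}$. Given a pair $(v,g)$ on $B_{R+3}$, set
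$$v'=\chi_Rv,\qquad g'=\chi_{R+2}\big(g+(1-\chi_{R-2})\|v\|\big),$$
both extended by zero. Then $v'$ is Lipschitz with bounded support. For an AGS-pair, $\operatorname{lip}v'\le g'$.

For a Lip-pair we may assume $\varepsilon\le1$. We have
$$\|v'(x)-v'(y)\|\le\|v(x)-v(y)\|+|\chi_R(x)-\chi_R(y)|\,\frac{\|v(x)\|+\|v(y)\|}2$$
on $B_{R+3}$. Suppose $d(x,y)\le1$. If $v'$ is nonzero at $x$ or $y$, then $\chi_{R+2}=1$ at both points. If $\chi_R(x)\ne\chi_R(y)$, then $\chi_{R-2}=0$ at both points. So $(v',g')$ is a Lip-pair.

In both cases we obtain, using approximants with bounded support,
$$\mathcal E_\bullet(\chi_Ru)\le\mathcal E_\bullet(u|_{B_{R+3}})+\|(1-\chi_{R-2})u\|_p.$$
Let $R\to\infty$. The last claim follows because restriction does not increase $\mathcal E_{\rm AGS}$. ∎

*Proof of (3).* Lemma 5 gives $\mathcal E_{\rm cur}\le\mathcal E_{\rm ch}$. If $v$ is Lipschitz with bounded support, it forms a ch-pair with
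$$g_\varepsilon(x)=\sup_{0<d(x,y)<2\varepsilon}\frac{\|v(x)-v(y)\|}{d(x,y)}\qquad(\sup\emptyset=0).$$
These functions are lower semicontinuous, bounded and boundedly supported, and they decrease to $\operatorname{lip}v$. With Lemma 6 this gives $\mathcal E_{\rm ch}\le\mathcal E_{\rm AGS}$.

A Lip-pair satisfies $\operatorname{lip}v\le g$, so $\mathcal E_{\rm AGS}\le\mathcal E_{\rm Lip}$. Finally, a Lipschitz map extends to $\bar X$ with the same value of $\operatorname{lip}$ on $X$, and $\operatorname{lip}$ of the extension is an upper gradient. Thus $\mathcal E_{\rm cur}\le\mathcal E_{\rm w}\le\mathcal E_{\rm AGS}$. ∎

## 3. Proof of (4)

The proofs in [EB] and [CC] define approximants as infima over chains, which uses the order of $\mathbb R$. We instead prove an estimate that is uniform over pairs of points of a compact set, and then extend from a finite net. The penalization in the next lemma is Eriksson-Bique's.

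**Lemma 7.** Let $X$ be complete with $m(X)<\infty$, and let $(u,g)$ be a cur-pair. Let $K$ be compact with $u|_K$ continuous, and let $\eta>0$. There are $\varepsilon>0$ and a bounded Lipschitz $h\ge0$ such that $\|(h-g)_+\|_p\le\eta$ and
$$\|u(x)-u(y)\|\le\int_ch+\eta^2$$
for every $\varepsilon$-chain $c$ in $X$ with endpoints $x,y\in K$.

*Proof.* By the Vitali–Carathéodory theorem, there are $\sigma>0$ and a lower semicontinuous $G\ge g+\sigma$ with $\|G-g\|_p\le\eta/2$. Choose bounded Lipschitz functions $\sigma\le G_n\uparrow G$. Choose compact sets $K\subset K_1\subset K_2\subset\cdots$ with $\sum_im(X\setminus K_i)^{1/p}\le\eta/2$. The functions
$$h_n=G_n+\sum_{i\le n}\min\{1,n\,d(\cdot,K_i)\}$$
are bounded and Lipschitz, and $\|(h_n-g)_+\|_p\le\eta$.

Suppose that $h=h_n$, $\varepsilon=1/n$ fails for every $n$. Then there are $1/n$-chains $c_n$ with endpoints $x_n,y_n\in K$ such that
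$$\int_{c_n}h_n<\|u(x_n)-u(y_n)\|-\eta^2\le b:=\operatorname{diam}u(K).\tag{5}$$
Their lengths $\ell_n=\int_{c_n}1$ satisfy $0<\ell_n\le b/\sigma$.

We claim that $\bigcup_nc_n$ is totally bounded. Fix $r>0$, an integer $i>2b/r$, and $n\ge\max\{i,2/r\}$. Suppose a point of $c_n$ has distance greater than $2r$ from $K_i$. Follow the chain from that point, and stop just before it first enters $\{d(\cdot,K_i)\le r\}$. This subchain has length at least $r-1/n\ge r/2$, and $h_n\ge i$ on it. That contradicts (5). So all but finitely many $c_n$ lie within $2r$ of the compact set $K_i$, and the claim follows.

Split $[0,1]$ into consecutive intervals of lengths $d(q_j,q_{j+1})/\ell_n$, where the $q_j$ are the points of $c_n$. Let $\gamma_n$ equal $q_j$ on the first half of the $j$-th interval and $q_{j+1}$ on the second half. Then
$$\int_{c_n}f=\ell_n\int_0^1f\circ\gamma_n,\qquad d(\gamma_n(s),\gamma_n(t))\le\ell_n|s-t|+\frac1n.$$
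Since $X$ is complete, the Arzelà–Ascoli argument gives a subsequence with $\ell_n\to\ell$ and $\gamma_n\to\gamma$ uniformly. The curve $\gamma$ is $\ell$-Lipschitz and has endpoints in $K$. For each $k$,
$$\int_\gamma G_k\le\ell\int_0^1G_k\circ\gamma=\lim_n\int_{c_n}G_k\le\|u(\gamma(0))-u(\gamma(1))\|-\eta^2.$$
Letting $k\to\infty$ contradicts the upper gradient inequality. ∎

The next lemma smooths a coarsely Lipschitz map by convolution, an idea of Bourgain and Begun (see [B]).

**Lemma 8.** Let $\lambda>\lambda(V)$ and $\delta>0$. Let $A$ be a nonempty finite subset of a bounded pseudometric space $(X,\rho)$, and let $f:A\to V$ be $1$-Lipschitz. There is a $\lambda$-Lipschitz $v:X\to V$ with $\|v-f\|\le\delta$ on $A$.

*Proof.* The map $x\mapsto(\rho(x,a))_{a\in A}$ is $1$-Lipschitz into $\ell^\infty(A)$ and preserves distances on $A$. So we may assume that $X$ is a cube $Q\subset\ell^\infty_N$.

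Fix $\lambda(V)<\lambda'<\lambda$. For every finite $B\supset A$, the map $f$ has a $\lambda'$-Lipschitz extension $f_B:B\to V$. To see this, translate $f$ so that it vanishes at a base point of $A$. Lipschitz maps vanishing there correspond isometrically to linear operators on the Lipschitz-free space. The finite-dimensional space $\mathcal F(B)$ contains $\mathcal F(A)$ isometrically (see [GK]), so the definition of $\lambda(V)$ applies.

Let $Q'$ be the $2$-neighbourhood of $Q$. Fix a smooth probability density $\phi$ supported in the ball of radius $r=\min\{1,\delta/(2\lambda)\}$. For $0<s<1$, choose a finite set $B$ with $A\subset B\subset Q'$ and a Borel map $\pi:Q'\to B$ with $\|\pi z-z\|\le s^2$. On the $1$-neighbourhood of $Q$, put $v_s=(f_B\circ\pi)*\phi$. Then
$$\|v_s(z)-v_s(z')\|\le\lambda'(\|z-z'\|+2s^2).$$
The maps $f_B$ are bounded independently of $s$, so $\|D^2v_s\|\le C$ with $C$ independent of $s$. For $z\in Q$ and a unit vector $e$, Taylor's formula gives
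$$\|Dv_s(z)e\|\le\frac{\|v_s(z+se)-v_s(z)\|}s+Cs\le\lambda'(1+2s)+Cs.$$
Also $\|v_s-f\|\le\lambda'(r+s^2)$ on $A$. Take $v=v_s|_Q$ with $s$ small. ∎

*Proof of (4).* Fix $\lambda>\lambda(V)$. By lower semicontinuity, it suffices to prove $\mathcal E_{\rm Lip}(u)\le\lambda\|g\|_p$ for each cur-pair $(u,g)$. Lip-pairs on $\bar X$ restrict to Lip-pairs on $X$. By Lemma 6 we may therefore assume that $X$ is complete and bounded.

Let $0<\eta\le1$. Since $u\in L^p$, Lusin's theorem gives $M\ge1$ and a nonempty compact $K\subset\{\|u\|\le M\}$ such that $u|_K$ is continuous and
$$\big\|(M+\|u\|)\mathbf 1_{X\setminus K}\big\|_p\le\eta.$$
Take $h,\varepsilon$ from Lemma 7 and define the pseudometric
$$\rho(x,y)=\min\Big\{2M,\ \inf_c\int_ch\Big\},$$
where $c$ ranges over the $\varepsilon$-chains from $x$ to $y$. It has three properties:

* $\rho(x,y)\le\frac{h(x)+h(y)}2d(x,y)$ when $d(x,y)\le\varepsilon$;
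* $\rho\le\max\{\sup h,\,2M/\varepsilon\}\,d$;
* $\|u(x)-u(y)\|\le\rho(x,y)+\eta^2$ for $x,y\in K$.

Let $A$ be a maximal subset of $K$ whose distinct points have $\rho$-distance at least $\eta$. The second property shows that $A$ is finite. The third shows that $u|_A$ is $(1+\eta)$-Lipschitz for $\rho$. By Lemma 8 there is $v:X\to V$ that is $\lambda(1+\eta)$-Lipschitz for $\rho$ and satisfies $\|v-u\|\le\eta$ on $A$. The first two properties show that $(v,\lambda(1+\eta)h)$ is a Lip-pair.

Each point of $K$ is within $\rho$-distance $\eta$ of $A$. Hence $\|v-u\|\le2\lambda\eta+\eta+2\eta\le5\lambda\eta$ on $K$. Since $\rho\le2M$, we have $\|v\|\le6\lambda M$ everywhere. Therefore
$$\|v-u\|_p\le5\lambda\eta\,m(X)^{1/p}+6\lambda\eta,\qquad\|\lambda(1+\eta)h\|_p\le\lambda(1+\eta)(\|g\|_p+\eta).$$
Let $\eta\to0$. ∎

## 4. Proof of Theorem 1(b) and (c)

All measures in this section are probability measures, so it suffices to prove the lower bounds for $p=1$. We obtain linear extensions by averaging derivatives, a method that goes back to Lindenstrauss [L2].

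### 4.1. A lower bound

For finite-dimensional $F_0\subset F$ and a linear map $A:F_0\to V$, let $N(A)$ be the infimum of the norms of its linear extensions $F\to V$. Then $N$ is a norm equivalent to the operator norm. Choose $F_0$, $F$ and $T:F_0\to V$ with $\|T\|=1$ and $N(T)\ge\mu$.

We use the principle of local reflexivity [LR]. For finite-dimensional $G\subset V^{**}$ and $\delta>0$, it gives an operator $G\to V$ of norm at most $1+\delta$ that fixes $G\cap V$. Consequently
$$N(S|_{F_0})\le\|S\|\qquad\text{for every linear }S:F\to V^{**}\text{ with }S(F_0)\subset V.\tag{6}$$

Choose coordinates with $F=\mathbb R^k\times\mathbb R^l$ and $F_0=\mathbb R^k\times\{0\}$. Let $\Omega\subset[0,1]$ be a Cantor set whose nonempty relatively open subsets have positive length. Give
$$Z=[0,1]^k\times\Omega^l$$
the metric of $F$ and the normalized Lebesgue measure $\nu$. Put $u(e,w)=Te$. The coordinate $w$ is constant along every curve in $Z$, so $1$ is an upper gradient of $u$.

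Call an integrable pair $(v,g)$ on $Z$ *regular* if the following hold for each unit vector $\xi\in V^*$.

* (R1) $\xi v$ is absolutely continuous on almost every segment of $Z$ parallel to one of the first $k$ axes.
* (R2) Almost all of $Z$ is covered by countably many measurable sets, on each of which $\xi v$ agrees with a Lipschitz function on $F$. The differential $D(\xi v)$ obtained from these functions satisfies $\|D(\xi v)\|_{F^*}\le g$ almost everywhere.

The differentials of two almost everywhere differentiable functions agree almost everywhere on the set where the functions agree. So $D(\xi v)$ is well defined and linear in $\xi$. The same fact on segments, with Fubini's theorem, shows that its first $k$ components are the derivatives along the segments in (R1).

**Lemma 9.** If $(v_n,g_n)$ are regular and $v_n\to u$ in $L^1$, then $\liminf_n\int g_n\,d\nu\ge\mu$.

*Proof.* Let $\varphi\in C^1_c((0,1)^k)$ with $0\le\varphi\le1$, viewed as a function on $Z$. Define $S_n:F\to V^{**}$ by
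$$\langle S_nf,\xi\rangle=\int\varphi\,D(\xi v_n)f\,d\nu.$$
By (R2), $\|S_n\|\le\int g_n\,d\nu$. For $e\in F_0$, (R1) and integration by parts give
$$S_ne=-\int(\partial_e\varphi)\,v_n\,d\nu\in V.$$
Thus $S_n|_{F_0}\to(\int\varphi\,d\nu)\,T$ in norm. By (6), $\liminf_n\int g_n\,d\nu\ge N(T)\int\varphi\,d\nu$. Let $\int\varphi\,d\nu\to1$. ∎

### 4.2. The energy $\mathcal E_{\rm ch}$

Let $(v,g)$ be a ch-pair on $Z$. For rational $t$ and a Borel set $B$ of diameter at most $\varepsilon$, the function $\xi v$ is $t$-Lipschitz on $B\cap\{g\le t\}$. By McShane's theorem it extends from this set to a $t$-Lipschitz function on $F$. Varying $t$, and $B$ in a finite cover of $Z$, gives (R2). By Lemma 5, (R1) holds after changing $v$ on a null set. Lemma 9 now gives $\mathcal E_{\rm ch}(u)\ge\mu$.

### 4.3. The energy $\mathcal E_{\rm w}$

The map $u$ is itself Lipschitz on $Z$, so we need a different space. We add infinitely many short segments, whose endpoints imitate translations in all directions of $F$.

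Let $\Theta=\prod_{i\ge1}[0,2^{-i}]$, with the product $\theta$ of the normalized Lebesgue measures. Choose unit vectors $f_i\in F$ such that every tail of $(f_i)$ is dense in the unit sphere. For $x=(z,t)\in F\times\ell^1$ and $n\ge0$, put
$$|x|_n=\Big\|z+\sum_{i>n}t_if_i\Big\|+\sum_{i\le n}|t_i|,\qquad|x|_\infty=\|z\|+\|t\|_1.$$
These are seminorms with $|x|_n\le|x|_\infty$ and $|x|_n\to|x|_\infty$. Hence
$$d(x,y)=\sup_{n\ge0}\min\{|x-y|_n,4^{-n}\}$$
is a metric, and $d(x,y)\le|x-y|_\infty$. Let $X=Z\times\Theta$, with this metric and $m=\nu\otimes\theta$. Since $X$ is compact for $|\cdot|_\infty$, the metric $d$ induces the same topology on $X$.

*The map $U(z,t)=u(z)$ has upper gradient $1$.* If $d(x,y)<4^{-n}$, then $|x-y|_n\le d(x,y)$. Using fine partitions, every curve $\gamma$ in $X$ satisfies $|\gamma_1-\gamma_0|_n\le\operatorname{length}_d(\gamma)$. The same bound follows for $|\cdot|_\infty$. The $\Omega^l$-coordinate is constant on $\gamma$, so $\|U(\gamma_1)-U(\gamma_0)\|\le\operatorname{length}_d(\gamma)$.

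*Shortcuts.* Let $t^{i,0}$ and $t^{i,1}$ be obtained from $t$ by setting $t_i=0$ and $t_i=2^{-i}$, respectively. Then
$$d\big((z,t^{i,1}),\,(z+2^{-i}f_i,\,t^{i,0})\big)\le4^{-i},\tag{7}$$
because $|\cdot|_n$ vanishes on the difference of these points for $n<i$.

*Averages of w-pairs are regular.* Let $(v,g)$ be a w-pair on $X$, with $v$ being $L$-Lipschitz. Let $\bar v(z)$ and $\bar g(z)$ be the averages over $\Theta$. For a unit vector $\xi\in V^*$, extend $\xi v$ to an $L$-Lipschitz function $h$ on $(F\times\Theta,d)$. Put
$$\bar h(z)=\int h(z,t)\,d\theta(t),\qquad h_i(z)=\int h(z,t^{i,0})\,d\theta(t).$$
These functions are $L$-Lipschitz on $F$. Also $|h_i-\bar h|\le L2^{-i}$, and $\bar h=\xi\bar v$ on $Z$.

For $z\in Z$, apply the upper gradient inequality on the segment from $(z,t^{i,0})$ to $(z,t^{i,1})$, use (7), and integrate in $t$. This gives
$$\Delta_i(z):=2^i\big(h_i(z+2^{-i}f_i)-h_i(z)\big)\le\bar g(z)+L2^{-i}.$$
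Fix a unit vector $f\in F$ and a subsequence with $f_i\to f$. Moving the difference quotient onto a test function shows that $\Delta_i\to\partial_f\bar h$ in distributions on $F$. Since $|\Delta_i|\le L$, the convergence is also weak* in $L^\infty(F)$. Hence $\partial_f\bar h\le\bar g$ almost everywhere on $Z$. Using a countable dense set of $f$, we get $\|D\bar h\|_{F^*}\le\bar g$ almost everywhere on $Z$. Thus $(\bar v,\bar g)$ is regular.

If $v_n\to U$ in $L^1(m)$, then $\bar v_n\to u$ in $L^1(\nu)$. Lemma 9 gives $\mathcal E_{\rm w}(U)\ge\mu$, which completes (b).

### 4.4. Proof of (c)

Take examples $(X_n,d_n,m_n,u_n)$ from (b), with $p=1$ and $\mu=4^n$. Multiplying $d_n$ and $u_n$ by the same positive constant changes neither the energies nor the upper gradient. So we may assume $\operatorname{diam}X_n\le2^{-n}$ and $\|u_n\|\le2^{-n}$.

On $X=\{*\}\sqcup\bigsqcup_{n\ge1}X_n$, keep the metrics $d_n$. For $x\in X_n$ and $y\in X_j$ with $j\ne n$, put $d(x,*)=2^{-n}$ and $d(x,y)=2^{-n}+2^{-j}$. This space is compact. Give it the measure $\sum_n2^{-n}m_n$, and put $u=u_n$ on $X_n$ and $u(*)=0$.

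The map $u$ is continuous. Each nonconstant curve lies in one $X_n$, so $1$ is an upper gradient of $u$. Restricting pairs to $X_n$ gives $\mathcal E_\bullet(u)\ge2^{-n}4^n$ for every $n$. ∎

## 5. Proof of Theorem 2

We use a nonlinear retraction whose slope is nearly optimal at the points where it matters. Its global Lipschitz constant may be large.

**Lemma 10.** Let $V_0\subset V$ and $F$ be finite-dimensional, and let $J:V_0\to F$ be linear with $\|Je\|\ge\|e\|$. For each $\kappa>\kappa(V)$ there is a Lipschitz map $P:F\to V$ such that
$$\|P(z)-e\|\le\kappa\|z-Je\|\qquad(z\in F,\ e\in V_0).\tag{8}$$

*Proof.* Write $F=JV_0\oplus W$. If $W=\{0\}$, take $P=J^{-1}$. Otherwise let $\Sigma$ be the unit sphere of $W$. Put $r_z(e)=\|z-Je\|$, and let $c>0$ be a lower bound for $r_z(e)$ on $\Sigma\times V_0$. Fix $\kappa(V)<\kappa_1<\kappa_2<\kappa$.

For fixed $z\in\Sigma$, the balls $\bar B(e,r_z(e))$ in $V$ intersect pairwise. Let $R=(\kappa_1+\kappa_2)/(\kappa_2-1)$, and choose $\tau>0$ with $(1+\kappa_1\|J\|)\tau\le(\kappa_2-\kappa_1)c$. Take a finite $\tau$-net, containing $0$, of the ball of radius $R$ in $V_0$. There is $w_z\in V$ with $\|w_z-e\|\le\kappa_1r_z(e)$ on this net. In particular $\|w_z\|\le\kappa_1$.

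By the choice of $\tau$, we have $\|w_z-e\|\le\kappa_2r_z(e)$ whenever $\|e\|\le R$. The same holds for $\|e\|\ge R$, because then
$$\|w_z-e\|\le\kappa_1+\|e\|\le\kappa_2(\|e\|-1)\le\kappa_2r_z(e).$$
It follows that $\|w_z-e\|\le\kappa r_{z'}(e)$ for all $e\in V_0$, whenever $z'\in\Sigma$ and $\|z'-z\|<c(\kappa/\kappa_2-1)$.

Cover $\Sigma$ by finitely many such neighbourhoods, and combine the corresponding points $w_z$ with a Lipschitz partition of unity. By convexity, this gives a Lipschitz map $P:\Sigma\to V$ satisfying (8). Extend it by
$$P(Je+tz)=e+tP(z)\qquad(e\in V_0,\ t\ge0,\ z\in\Sigma).$$
The extension is Lipschitz, and (8) follows by translation and scaling. ∎

We also use the extension theorem of Di Marino, Gigli and Pratelli [DGP]. Write $\operatorname{lip}_af(x)=\lim_{r\to0}\operatorname{Lip}(f|_{B(x,r)})$. If $f$ is a real Lipschitz function on a subset $K$ of a metric space, it has an extension $\tilde f$ to the whole space with $\operatorname{Lip}\tilde f\le\operatorname{Lip}f+1$ and $\operatorname{lip}_a\tilde f=\operatorname{lip}_af$ on $K$.

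*Proof of (a).* By Lemma 6 and lower semicontinuity, it suffices to consider a ch-pair $(u,g)$ on a bounded space. Since $u$ is essentially separably valued, there are finite-rank operators $R_n$ with $\|R_n\|\le\beta$ and $R_nu\to u$ in $L^p$. Each $(R_nu,\beta g)$ is a ch-pair. So it suffices to prove $\mathcal E_{\rm AGS}(u)\le\kappa(V)\|g\|_p$ when $u$ takes values in a finite-dimensional subspace $V_0$.

Fix $\kappa>\kappa(V)$ and $\eta>0$. Choose $J:V_0\to\ell^\infty_N$ with $\|e\|\le\|Je\|\le(1+\eta)\|e\|$, and take $P$ from Lemma 10. Below, $C$ denotes constants independent of $t$.

Since $g+\|u\|\in L^p$, for large $t$ there are nonempty compact sets $K_t\subset\{g+\|u\|\le t\}$ such that $g|_{K_t}$ is continuous and
$$t^p\,m(X\setminus K_t)\to0\qquad(t\to\infty).\tag{9}$$
By (1), $u|_{K_t}$ is $\max\{1,2/\varepsilon\}t$-Lipschitz and $\operatorname{lip}_a(u|_{K_t})\le g$. Extend each coordinate of $Ju|_{K_t}$ by [DGP]. We get a $Ct$-Lipschitz map $w_t:X\to\ell^\infty_N$ with $\operatorname{lip}w_t\le(1+\eta)g$ on $K_t$.

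Put $v_t=P\circ w_t$. Applying (8) with $e=u(x)$ for $x\in K_t$ gives
$$v_t=u\quad\text{and}\quad\operatorname{lip}v_t\le\kappa(1+\eta)g\qquad\text{on }K_t.$$
Since $P$ is Lipschitz and $X$ is bounded, $\operatorname{Lip}v_t+\sup\|v_t\|\le Ct$. By (9), $v_t\to u$ in $L^p$ and $\limsup_t\|\operatorname{lip}v_t\|_p\le\kappa(1+\eta)\|g\|_p$. Let $\eta\to0$ and $\kappa\to\kappa(V)$. ∎

*Proof of (b).* Choose pairwise intersecting balls $\bar B(a_i,r_i)$, $i\le k$, such that $\Psi(a_1,\dots,a_k)\ge\mu$, where
$$\Psi(b_1,\dots,b_k)=\inf_{w\in V}\max_i\frac{\|w-b_i\|}{r_i}.$$
The function $\Psi$ is continuous and positively homogeneous.

Let $F_0\ne\{0\}$ be a finite-dimensional subspace containing the $a_i$, and embed it linearly and isometrically in $\ell^\infty$. Working in each coordinate, find $z\in\ell^\infty$ with $\|z-a_i\|\le r_i$ for all $i$. Let $X$ be the closed unit ball of $F=F_0+\mathbb Rz$. Let $m$ be the normalized Lebesgue measure on $Q=X\cap F_0$.

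Let $u$ be the restriction to $X$ of a linear projection $\Pi:F\to F_0\subset V$. Put $g=1$ on $Q$ and $g=2\|\Pi\|$ elsewhere. Then $(u,g)$ is a ch-pair, so $\mathcal E_{\rm ch}(u)\le1$.

Let $0\le\varphi\le1$ be a $C^1$ function on $F_0$, compactly supported in the relative interior of $Q$. For Lipschitz $v:X\to V$, $y\in F$ and small $t>0$, set
$$b_t(y)=\int\varphi(x)\,\frac{v(x+ty)-v(x)}t\,dm(x).$$
As $t\to0$, we have $b_t(a_i)\to b_i(v):=-\int(\partial_{a_i}\varphi)\,v\,dm$. A translation in $F_0$ gives
$$b_t(z)-b_t(a_i)=\int\varphi(x-ta_i)\,\frac{v(x+t(z-a_i))-v(x)}t\,dm(x).$$
By the reverse Fatou lemma, the upper limit of the norm of this expression is at most $r_i\int\operatorname{lip}v\,dm$. Therefore
$$\Psi(b_1(v),\dots,b_k(v))\le\|\operatorname{lip}v\|_p.$$
If $v_n\to u$ in $L^p$, then $b_i(v_n)\to(\int\varphi\,dm)\,a_i$. Thus $\mathcal E_{\rm AGS}(u)\ge\mu\int\varphi\,dm$. Let $\int\varphi\,dm\to1$. ∎

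*Proof of (c).* We average over a Hilbert cube, as in [GK]. Embed $V$ linearly and isometrically in $Y=C[0,1]$. Choose $y_i\in Y$ with $\sum\|y_i\|\le1$, so that the odd terms span a dense subspace of $V$ and the even terms span a dense subspace of $Y$. For $0\le s\le1$, put
$$\Phi_s(t)=\sum_{i\text{ odd}}t_iy_i+s\sum_{i\text{ even}}t_iy_i.$$
The compact set $X=\Phi_1([0,1]^{\mathbb N})$ contains every $\Phi_s([0,1]^{\mathbb N})$. Fix a probability density $\varphi\in C^1_c(0,1)$, and let $\theta=\bigotimes_i\varphi(t_i)\,dt_i$ and $m=(\Phi_0)_\#\theta$.

Put $u(x)=x$ and $g=1$ on $X\cap V$. Put $u=0$ and $g=\infty$ on the remaining null set. This is a ch-pair, so $\mathcal E_{\rm ch}(u)\le1$.

For a finitely supported sequence $a$, let $\omega_a(t)=-\sum_ia_i\varphi'(t_i)/\varphi(t_i)$. It belongs to $L^1(\theta)$. For Lipschitz $v:X\to V$, define
$$S^v_s(\Phi_sa)=\int(v\circ\Phi_s)\,\omega_a\,d\theta=\lim_{\tau\to0}\int\frac{v(\Phi_st+\tau\Phi_sa)-v(\Phi_st)}\tau\,d\theta(t).$$
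The second equality follows by translating finitely many coordinates. This expression is linear in $a$, and its norm is at most $\|\Phi_sa\|\int(\operatorname{lip}v)\circ\Phi_s\,d\theta$. We therefore obtain operators
$$S^v_s:Y\to V\quad(s>0),\qquad S^v_0:V\to V,$$
with $\|S^v_s\|\le\operatorname{Lip}v$ and $\|S^v_0\|\le\|\operatorname{lip}v\|_p$.

Let $\mathcal A$ be the closure of the finite-rank operators on $V$ for uniform convergence on compact sets. Since $Y$ has a Schauder basis, $S^v_s|_V\in\mathcal A$ for $s>0$. As $s\to0$, we have $S^v_sy_i\to S^v_0y_i$ for odd $i$. The operators are uniformly bounded, so $S^v_0\in\mathcal A$.

Suppose $\mathcal E_{\rm AGS}(u)<\infty$. Take Lipschitz maps $v_n\to u$ with $\|\operatorname{lip}v_n\|_p$ bounded. After composing with the $2$-Lipschitz radial retraction onto the unit ball, we may assume $\|v_n\|\le1$. Dominated convergence gives $S^{v_n}_0y_i\to y_i$ for odd $i$. These operators are uniformly bounded, so the identity belongs to $\mathcal A$. This contradicts the hypothesis on $V$. ∎

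## 6. Proof of Corollary 3

Lindenstrauss [L1, Theorem 6.1] proved that the following are equivalent:

* $V^*$ is isometric to an $L^1$-space;
* for every $\delta>0$, each compact operator $T$ into $V$ extends compactly to any larger Banach space with norm at most $(1+\delta)\|T\|$;
* any four pairwise intersecting closed balls in $V$ have a common point.

So condition 1 gives $\lambda(V)=1$, and Theorem 1(a) gives condition 2. Condition 2 implies 3, 4 and 5. By Theorem 1(b), each of 3 and 5 forces $\lambda(V)=1$, and hence implies 2.

Assume condition 4. Then $\kappa(V)=1$ by Theorem 2(b). We finish with a standard iteration. Given finitely many pairwise intersecting balls $\bar B(a_i,r_i)$, choose $w_1$ with $\|w_1-a_i\|\le r_i+2^{-1}$ for all $i$. If $\|w_n-a_i\|\le r_i+2^{-n}$ for all $i$, the family remains pairwise intersecting after adding $\bar B(w_n,2^{-n})$. Since $\kappa(V)=1$, there is $w_{n+1}$ with
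$$\|w_{n+1}-a_i\|\le r_i+2^{-n-1},\qquad\|w_{n+1}-w_n\|\le2^{1-n}.$$
The limit of $(w_n)$ lies in all the balls, so condition 1 holds. ∎

## 7. Proof of Theorem 4

The metric $d$ induces the product topology, so $X$ is compact and $u$ is continuous. If $d(x,y)<4^{-n}$, then $\sum_{i\le n}|x_i-y_i|\le d(x,y)$. Apply this on a fine partition of a curve $\gamma$, and let $n\to\infty$. We get $|u(\gamma_1)-u(\gamma_0)|\le\operatorname{length}(\gamma)$. Thus $1$ is an upper gradient of $u$, and $\mathcal E(u)\le1$.

Let $\varphi\in C^1_c(0,1)$ with $0\le\varphi\le1$, and put $\psi_i(x)=2^i\varphi'(2^ix_i)$. If $(w,g)$ is a cur-pair, then $w$ is absolutely continuous on almost every segment in direction $i$, with $|\partial_iw|\le g$. Integration by parts gives $|\int w\psi_i\,dm|\le\|g\|_p$. Passing to the relaxation,
$$\Big|\int w\psi_i\,dm\Big|\le\mathcal E(w)\qquad\text{for all }w\in L^p\text{ and all }i.\tag{10}$$
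Direct integration gives $\int u\psi_i\,dm=-\int_0^1\varphi$.

Now let $(v,g)$ be a ch-pair at scale $\varepsilon$. This covers every Lipschitz $v$, with $g$ constant. Take $i$ with $4^{-i}\le\varepsilon$. Let $x$ have law $m$, and obtain $x'$ by resampling its $i$-th coordinate independently. Then $x'$ has law $m$ and $d(x,x')\le4^{-i}$. Also, $\psi_i(x)$ has mean zero and is independent of $x'$. By (1),
$$\Big|\int v\psi_i\,dm\Big|=\big|\mathbb E\big[(v(x)-v(x'))\psi_i(x)\big]\big|\le2^{-i}\|\varphi'\|_\infty\|g\|_1\longrightarrow0.$$

Apply (10) to $w=u-v$ and let $i\to\infty$. This gives $\mathcal E(u-v)\ge\int_0^1\varphi$. Taking the supremum over $\varphi$ yields $\mathcal E(u-v)\ge1$, and the choice $v=0$ gives $\mathcal E(u)=1$. The Newtonian norm dominates $\mathcal E_{\rm cur}$, so $u$ is also at distance at least $1$ from every Lipschitz function in $N^{1,p}(X)$. ∎
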